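# A short proof of the Ringel–Zhang theorems on quiver representations over the dual numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel and Zhang described the perfect differential modules over a path algebra: their homotopy category, indecomposables, ghost maps and Auslander–Reiten quiver. We prove their three main theorems from one computation with 2×2 matrices and one induction on length. The proof uses no covering theory, periodic derived categories, monomorphism categories, or existence theorems for approximations and relative almost split sequences.

## 1. Introduction

Let $k$ be a field, $Q$ a finite connected acyclic quiver, $R=kQ$ and $\Lambda=R[\epsilon]$, with $\epsilon$ central and $\epsilon^2=0$. All modules are finite-dimensional. A $\Lambda$-module is an $R$-module $X$ with an endomorphism $d$ such that $d^2=0$. Its homology is $HX=\operatorname{Ker}d/\operatorname{Im}d$. We regard $R$-modules as $\Lambda$-modules with $d=0$.

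Let $\mathcal L$ be the category of *perfect* differential modules, those that are projective over $R$. Let $\underline{\mathcal L}$ be its quotient by the null-homotopic maps $hd+d'h$. A map $f$ is a *ghost* if $Hf=0$.

For a vertex $y$, write $S_y,P_y,I_y$ for the simple, indecomposable projective and indecomposable injective $R$-modules. Let $j_y:\operatorname{rad}P_y\to P_y$ and $q_y:P_y\to S_y$ be the canonical maps. Put $J_y=I_y/S_y\cong\bigoplus_{x\to y}I_x$, with one summand for each arrow ending in $y$.

The following are Theorems 1–3 of [RZ].

**Theorem 1.** (a) *The category $\mathcal L$ is Frobenius. Its stable category is $\underline{\mathcal L}$, which is triangle equivalent to $D^b(\operatorname{mod}R)/[1]$.*

(b) *The functor $H:\mathcal L\to\operatorname{mod}R$ is full and dense. It gives a bijection between the indecomposables of $\underline{\mathcal L}$ and those of $\operatorname{mod}R$, and an embedding of the Auslander–Reiten quiver of $\operatorname{mod}R$ into that of $\underline{\mathcal L}$.*

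**Theorem 2.** *The algebra $\Lambda$ is 1-Gorenstein, and $\mathcal L$ is the category of torsionless, equivalently Gorenstein-projective, $\Lambda$-modules. The functor $H$ gives a bijection between the indecomposable non-projective modules in $\mathcal L$ and the indecomposable $R$-modules. The inverse sends $N$ to its minimal right $\mathcal L$-approximation $\eta N$.*

**Theorem 3.** *The ideal of ghosts in $\mathcal L$ is generated by the identities of the indecomposable projective $\Lambda$-modules and finitely many ghosts $\eta I_x\to P_y$.*

In [RZ, 6.4] the generators are specified through almost split maps. We prove that form too, in §6.

### Previous proofs

Ringel and Zhang obtain Theorem 1 from covering theory and Theorem 2 from Gorenstein approximation theory. For Theorem 3 they first compute almost split sequences in $\operatorname{mod}\Lambda$, then transfer them to $\mathcal L$ by approximation, and finally analyse ghosts case by case.

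Several parts have since been reproved or generalized.

- Wei [W] characterizes Gorenstein-projective differential modules over any ring.
- Stai [St] and Saito [Sa] treat the orbit category through periodic derived categories.
- Gao, Külshammer, Kvamme and Psaroudakis [GKKP] generalize the bijection using monomorphism categories. Holm and Jørgensen [HJ, Theorem E] prove an injective version using minimal semiinjective resolutions.
- The most elementary treatment I know is that of Luo and Schmidmeier [LS]. They prove the orbit equivalence for hereditary noetherian domains using two-term complexes.

I know of no second proof of Theorem 3.

### What is new

The contribution is the proof, and some of its ingredients are known. The normal form in §3 occurs in the proof of [RZ, 2.1], and for period two in [B]. The triangular shape of morphisms appears in [RSZ, Proposition 2.4] and [LS]. Section 2 is standard, and the argument for Theorem 1(a) condenses the one by forgetting the grading found in [RZ, St, LS].

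There are two simplifications.

1. **We compute the homotopy category first, including its composition law.** Its morphisms are $\operatorname{Hom}\oplus\operatorname{Ext}^1$, a form of the universal coefficient theorem. In [RSZ] this formula is deduced from Theorem 1(a). Proved directly, it gives all of Theorem 1(b), including the quiver embedding, without any almost split sequence.
2. **We generate the ghosts from the injective resolutions of the simple modules.** The single identity (7) below replaces the arguments of [RZ, §5 and 6.1–6.4]. The almost split sequences, which were the input there, become a consequence.

The proofs use textbook facts about resolutions, Ext and path algebras [ARS], the equivalence $D^b(\operatorname{mod}R)\simeq K^b(\operatorname{proj}R)$, and the triangulation of stable categories [Ha]. In particular, submodules of projective $R$-modules are projective, so $\operatorname{Ext}^2_R=0$.

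## 2. The Frobenius structure

For an $R$-module $M$, put $M[\epsilon]=\Lambda\otimes_RM=M\oplus\epsilon M$. There are natural isomorphisms
$$\operatorname{Hom}_R(M,X)\cong\operatorname{Hom}_\Lambda(M[\epsilon],X),\qquad \operatorname{Hom}_R(X,M)\cong\operatorname{Hom}_\Lambda(X,M[\epsilon]),$$
the second being $h\mapsto hd+\epsilon h$. So the exact functor $(-)[\epsilon]$ preserves projectives and injectives. Applying it to an injective resolution of $R$ gives
$$\operatorname{Ext}^i_\Lambda(X,\Lambda)\cong\operatorname{Ext}^i_R(X,R).$$
The same holds for right modules. Hence $\Lambda$ has the same self-injective dimension as $R$ on both sides, namely $1$ (or $0$ if $Q$ is a point). Also $\operatorname{Ext}^1_\Lambda(\mathcal L,\Lambda)=0$.

For $X\in\mathcal L$ there is an exact sequence with projective middle term
$$0\to(X,-d)\xrightarrow{\ \epsilon-d\ }X[\epsilon]\xrightarrow{\ \mu\ }(X,d)\to0,\qquad \mu(x+\epsilon x')=x+dx'. \tag{1}$$
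Using (1) for both $d$ and $-d$, we see that the extension-closed category $\mathcal L$ has enough projectives and injectives, and that both classes are the projective $\Lambda$-modules. So $\mathcal L$ is Frobenius.

Splicing these sequences shows that $X$ is Gorenstein-projective, hence torsionless. Conversely, a torsionless module is projective over $R$, since $R$ is hereditary.

Finally, a map $X'\to X$ factors through a projective exactly when it factors through $\mu$. This means that it has the form $\mu(hd'+\epsilon h)=hd'+dh$. So the stable category is $\underline{\mathcal L}$.

## 3. The matrix computation

For an inclusion $u:B\hookrightarrow Z$ of projective $R$-modules, put
$$C(B,Z)=\left(Z\oplus B,\ \begin{pmatrix}0&u\\0&0\end{pmatrix}\right).$$
*Every $X\in\mathcal L$ has this form*, with $Z=\operatorname{Ker}d$ and $B=\operatorname{Im}d$. Indeed, $B$ is projective, so $d:X\to B$ splits. Fix a splitting for each $X$, the evident one if $X$ is given as $C(B,Z)$.

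The sequence $0\to B\xrightarrow{u}Z\xrightarrow{p}HX\to0$ is a projective resolution. Writing $E=\operatorname{Ext}^1_R$, we therefore have
$$E(HX,N)=\operatorname{Hom}_R(B,N)\,/\,\operatorname{Hom}_R(Z,N)u.$$
The class $[t]$ of $t:B\to N$ is the pushout of the resolution along $t$.

Since $u'$ is injective, the morphisms $C(B,Z)\to C(B',Z')$ are exactly the matrices
$$f=\begin{pmatrix}a&c\\0&b\end{pmatrix},\qquad au=u'b,\qquad c:B\to Z'\text{ arbitrary}. \tag{2}$$
Here $(a,b)$ is a map of resolutions lifting $Hf$.

Let $\mathcal T$ be the category whose objects are the $R$-modules, with
$$\mathcal T(M,N)=\operatorname{Hom}_R(M,N)\oplus E(M,N),\qquad (g'+\xi')(g+\xi)=g'g+(g'\xi+\xi'g).$$
It contains $\operatorname{mod}R$ as a subcategory and $E$ as an ideal of square zero.

**Proposition.** *The assignment $X\mapsto HX$, $f\mapsto Hf+[p'c]$ is an equivalence $\underline{\mathcal L}\to\mathcal T$.*

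*Proof.* The upper right entry of a product $f'f$ is $a'c+c'b$. Its class is $H(f')[p'c]+[p''c']H(f)$, so we have an additive functor $\mathcal L\to\mathcal T$.

It is dense because every module has a projective resolution of length at most one. It is full because module maps lift to resolutions and every map $B\to HX'$ lifts to $Z'$.

For an $R$-linear map $h=\begin{pmatrix}s&*\\r&v\end{pmatrix}:X\to X'$ we have
$$hd+d'h=\begin{pmatrix}u'r&su+u'v\\0&ru\end{pmatrix}. \tag{3}$$
Now $Hf=0$ if and only if $a=u'r$ for some $r$, and then $b=ru$. Since $Z$ is projective, $[p'c]=0$ if and only if $p'c=p'su$ for some $s$, that is, $c=su+u'v$ for some $s,v$. By (3), the functor kills exactly the null-homotopic maps. ∎

We now identify $\underline{\mathcal L}$ with $\mathcal T$. Then $H$ is the projection $g+\xi\mapsto g$, and the ghost ideal is $E$.

## 4. Proofs of Theorems 1 and 2

**Theorem 1(b).** The projection $\mathcal T\to\operatorname{mod}R$ is full and dense. Since $E^2=0$, a morphism $g+\xi$ is invertible if and only if $g$ is. So the two categories have the same isomorphism classes and direct sums, hence the same indecomposables.

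If $\mathfrak r$ is the radical of $\operatorname{mod}R$, then $\operatorname{rad}_{\mathcal T}=\mathfrak r\oplus E$. Therefore the residue division rings of indecomposables agree, and
$$\operatorname{rad}_{\mathcal T}/\operatorname{rad}^2_{\mathcal T}\;=\;\mathfrak r/\mathfrak r^2\ \oplus\ E/(\mathfrak rE+E\mathfrak r). \tag{4}$$
The arrows of an Auslander–Reiten quiver are given by $\operatorname{rad}/\operatorname{rad}^2$, so the first summand gives the embedding. ∎

**Theorem 1(a).** By §2, only the equivalence remains. Let $\gamma:K^b(\operatorname{proj}R)\to\underline{\mathcal L}$ forget the grading. It preserves suspensions and mapping cones, so it is a triangle functor.

The shift $[1]$ is isomorphic to the unsigned degree shift $(1)$, through multiplication by $(-1)^i$ in degree $i$. So we may form the orbit category using $(1)$. Splitting maps and homotopies into homogeneous components gives
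$$\underline{\mathcal L}(\gamma U,\gamma V)=\bigoplus_{n\in\mathbb Z}\operatorname{Hom}_{K^b}(U,V(n)),$$
compatibly with composition. Thus $\gamma$ induces a fully faithful functor on the orbit category. It is dense because $C(B,Z)=\gamma(B\to Z)$.

The same splitting identifies the Hom complexes before passing to homotopy classes. On both sides the degree $i$ term is $\operatorname{Hom}_R(\gamma U,\gamma V)$, with differential $f\mapsto d'f-(-1)^ifd$. So the triangulation of $\underline{\mathcal L}$ is the canonical one, defined by the dg orbit category in [K]. ∎

**Theorem 2.** The first sentence was proved in §2. Given $N$, take a projective cover $p:Z\to N$ with kernel $B$, and *define* $\eta N=C(B,Z)$. Then $H\eta N=N$, and
$$f\in\operatorname{End}(\eta N)\text{ is invertible whenever }Hf\text{ is}. \tag{5}$$
Indeed, in (2) the map $pa=H(f)p$ is onto, so $a$ is onto and hence bijective. Its restriction $b$ is injective, hence also bijective.

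We claim that $\pi=(p\ \ 0):\eta N\to N$ is a minimal right $\mathcal L$-approximation. By projectivity, any $\Lambda$-map $C(B',Z')\to N$ can be written as $(pa\ \ pc)$. It vanishes on boundaries, so $a(B')\subseteq B$. Thus $a$ and $c$ define a morphism as in (2), which lifts the given map through $\pi$. If $\pi f=\pi$, then $Hf=1$, and $f$ is invertible by (5). This proves the claim.

Every projective resolution of length at most one is the direct sum of a minimal one and an identity $P\to P$. Hence every $X\in\mathcal L$ is isomorphic to $\eta HX\oplus P[\epsilon]$ with $P$ projective. If $X$ is indecomposable and not projective, then $X\cong\eta HX$. In that case $HX$ is indecomposable, because $\eta$ respects direct sums.

Conversely, let $N$ be indecomposable. Then $\eta N$ is not projective, since its homology is nonzero. If $\eta N=X_1\oplus X_2$, we may assume $HX_2=0$. The idempotent projecting onto $X_1$ is then invertible by (5), so $X_2=0$. ∎

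## 5. Proof of Theorem 3

**The generators.** Let $\sigma_y\in E(J_y,S_y)$ be the class of $0\to S_y\to I_y\to J_y\to0$. Take a projective cover $\rho:Z\to I_y$ and put $B=\rho^{-1}(S_y)$. Lift $\rho|_B:B\to S_y$ to a map $c:B\to P_y$, and set
$$Y_y=C(B,Z),\qquad c_y=(0\ \ c):Y_y\to P_y .$$
Then $HY_y=J_y$ and $c_y$ is a ghost. In $\mathcal T$ we have $q_yc_y=[\rho|_B]=\sigma_y$. Since $I_y$ is injective, the long exact sequence of $\sigma_y$ gives
$$E(M,S_y)=q_yc_y\operatorname{Hom}_R(M,J_y)\quad\text{for all }M. \tag{6}$$

**The induction.** Let $N\ne0$. Choose an exact sequence $0\to N'\xrightarrow{j}N\xrightarrow{r}S_y\to0$ and a map $t:P_y\to N$ with $rt=q_y$. For $\xi\in E(M,N)$, (6) gives $g$ with $r\xi=q_yc_yg$. Then $r(\xi-tc_yg)=0$, so $\xi-tc_yg$ comes from $E(M,N')$. That is,
$$\boxed{E(M,N)=j\,E(M,N')+t\,c_y\operatorname{Hom}_R(M,J_y).} \tag{7}$$
By induction on the length of $N$, the $c_y$ generate the ideal $E$. By the Proposition and §2, the ghosts of $\mathcal L$ are therefore generated by the $c_y$ and the identities of the indecomposable projective $\Lambda$-modules.

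If $y$ is a source, then $Y_y=P_y[\epsilon]$ is projective, and $c_y$ may be omitted. Otherwise $S_y\subseteq\operatorname{rad}I_y$, so $B\subseteq\operatorname{rad}Z$ and
$$Y_y=\eta J_y\cong\bigoplus_{x\to y}\eta I_x .$$
We may then replace $c_y$ by its components $c_\alpha:\eta I_x\to P_y$, one for each arrow $\alpha:x\to y$. ∎

## 6. The remaining arrows and the almost split sequences

Theorems 1–3 are now proved. The further descriptions in [RZ] of the ghost arrows, the translation and the generators also follow from (7).

**The ghost arrows.** Let $\bar E=E/(\mathfrak rE+E\mathfrak r)$ be the second summand in (4). Since the $c_\alpha$ generate $E$, it vanishes on all pairs of indecomposables except the pairs $(I_x,P_y)$ with an arrow $x\to y$. There it is spanned by the $c_\alpha$ with $\alpha:x\to y$, because $\operatorname{End}I_x=\operatorname{End}P_y=k$.

The natural map $E(I_x,P_y)\to E(S_x,S_y)$ is onto, since $\operatorname{Ext}^2_R=0$. It kills $\mathfrak rE+E\mathfrak r$, because radical maps into $P_y$ land in $\operatorname{rad}P_y$ and radical maps out of $I_x$ kill $S_x$. As $\dim E(S_x,S_y)$ is the number of arrows $x\to y$, the $c_\alpha$ form a basis of $\bar E(I_x,P_y)$.

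So the Auslander–Reiten quiver of $\underline{\mathcal L}$ is that of $\operatorname{mod}R$ with one new arrow $\eta I_x\to P_y$ for each arrow $x\to y$. For these pairs $\operatorname{Hom}_R(I_x,P_y)=0$, since the supports are disjoint. Hence the valuations of the old arrows are unchanged.

**Lemma.** *Let $0\to W\to Y\xrightarrow{\phi}\eta N\to0$ be exact in $\mathcal L$, with $W$ and $N$ indecomposable. If $\phi$ is right almost split in $\mathcal T$, then it is minimal right almost split in $\mathcal L$, so the sequence is almost split.*

*Proof.* By fullness and (5), a map into $\eta N$ is a split epimorphism in $\mathcal L$ if and only if it is one in $\mathcal T$. So $\phi$ does not split, and every map that is not a split epimorphism factors through $\phi$ up to a map factoring through a projective. The latter also lifts, since $\phi$ is onto.

If $\phi$ were not right minimal, a nonzero summand of $Y$ would lie in $W$. It would equal $W$, and the sequence would split. ∎

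**Projective $N$.** Consider $\phi=[j_y,c_y]:\operatorname{rad}P_y\oplus Y_y\to P_y$. It does not split in $\mathcal T$, because $H\phi$ is not onto. If $g+\xi:M\to P_y$ is not a split epimorphism in $\mathcal T$, then $g$ factors through $j_y$, and $\xi$ factors through $\phi$ by (7) with $t=1$. So $\phi$ is right almost split in $\mathcal T$.

The map $c$ of §5 is onto, since $q_yc$ is onto. Hence $\phi$ is onto. Its kernel is isomorphic to
$$\{(z,b)\in Y_y: c(b)\in\operatorname{rad}P_y\}=C(\operatorname{Ker}\rho,Z)=\eta I_y .$$
The Lemma gives the almost split sequence
$$0\to\eta I_y\to\operatorname{rad}P_y\oplus Y_y\to P_y\to0 .$$
This covers both cases [RZ, 5.2 and 5.3] at once, and shows that $\tau_{\mathcal L}P_y=\eta I_y$.

**Non-projective $N$** (compare [RSZ, §2]). Apply the horseshoe lemma to the almost split sequence $0\to\tau N\to M\xrightarrow{g}N\to0$ of $R$-modules. This gives an exact sequence $0\to\eta\tau N\to Y\xrightarrow{\phi}\eta N\to0$ in which $\phi$ is diagonal, hence equal to $g$ in $\mathcal T$. Since $E(-,g)$ is onto, $g$ remains right almost split in $\mathcal T$. By the Lemma, $\tau_{\mathcal L}\eta N=\eta\tau N$. So the embedding in Theorem 1(b) respects the translation.

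**The generators of [RZ, 6.4].** For $y$ not a source, Ringel and Zhang use any map $c(y):\eta J_y\to P_y$ for which $[j_y,c(y)]$ is minimal right almost split. We have just shown that $c_y$ is such a map.

Any other choice is a ghost, since $\operatorname{Hom}_R(J_y,P_y)=0$. Moreover $c_y=j_yh+c(y)g$ for some maps $h,g$ in $\mathcal L$. Composing with $q_y$ in $\mathcal T$ gives $\sigma_y=q_y\,c(y)\,H(g)$. So (6) holds with $c(y)$ in place of $c_y$, and the proof in §5 applies unchanged. Thus Theorem 3 holds for every choice of the maps $c(y)$.
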